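\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{standing}[thm]{Standing Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\hypdim}{\dim_{\operatorname{hyp}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Two singular values and full hyperbolic dimension]{Hyperbolic entire functions with two singular values and largest possible non-escaping sets}
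\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho\geq1/2$, and let $h$ be any gauge function with $h(t)/t^2\to\infty$ as $t\to0$. We construct a hyperbolic entire function of order $\rho$, with only two singular values, whose non-escaping Julia points form a set of infinite $h$-Hausdorff measure. Its hyperbolic dimension is two. The condition on $h$, the range of $\rho$ and the number of singular values are all optimal.

We also realize every hyperbolic dimension in $(1,2]$ by a hyperbolic function with two singular values and $\log M(R,f)\asymp R^\rho$. For $\rho=1/2$ this is the slowest growth that a hyperbolic function can have, and we prove that at this growth rate the gauge can no longer be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{hyperbolic dimension} $\hypdim(f)$ of an entire function $f$ is the supremum of the Hausdorff dimensions of its compact, forward invariant, expanding sets. We study this quantity for maps that are expanding on their whole Julia set $J(f)$. Write $S(f)$ for the closure of the set of critical and finite asymptotic values, $I(f)$ for the set of points whose orbits tend to infinity, and $M(R,f)$ for the maximum modulus.

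\begin{defn}
A transcendental entire function $f$ is \emph{hyperbolic} if $S(f)$ is bounded and lies in the basins of attracting cycles. It is \emph{of disjoint type} if $f(\overline D)\subset D$ for some bounded Jordan domain $D\supset S(f)$. In that case $f$ is hyperbolic, and $J(f)$ consists of the points whose orbits never enter $D$. The \emph{order} of $f$ is $\limsup_{R\to\infty}\log\log M(R,f)/\log R$.
\end{defn}

For hyperbolic $f$, the set $J_r(f):=J(f)\setminus I(f)$ is the radial Julia set. It has zero area (see \cite{RvS}), and
\begin{equation}\label{eq:radial}
1<\hypdim(f)=\dim J_r(f)
\end{equation}
by \cite{BKZ,R1}. Urba\'nski and Zdunik \cite{UZ1,UZ2} showed that this dimension is less than two for hyperbolic exponential maps. Bergweiler, Cui and Wang \cite{BCW} recently proved the same for finite-order functions of disjoint type that satisfy a regularity condition.

Some such condition is needed: Rempe-Gillen \cite{R3} constructed a function of disjoint type and finite order with $\hypdim(f)=2$ and a Julia set of positive area. His approximation method shows that $S(f)$ is bounded, but does not make it finite. DeZotti and Rempe-Gillen \cite{DR} found further examples among Poincar\'e functions. Their examples of finite order have infinitely many singular values, while their example in the \emph{Speiser class} (where $S(f)$ is finite) has infinite order. To our knowledge, both parts of the following question have remained open.

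\begin{question}
Can a hyperbolic function of finite order in the Speiser class have hyperbolic dimension two? How close can $J_r(f)$ come to having positive area?
\end{question}

A \emph{gauge function} is a continuous increasing function $h$ on some interval $[0,t_0)$ with $h(0)=0$. We denote the associated Hausdorff measure by $\mathcal H^h$.

\begin{thm}[Largest possible non-escaping sets]\label{thm:gauge}
Let $1/2\leq\rho<\infty$, and let $h$ be a gauge function with $h(t)/t^2\to\infty$ as $t\to0$. Then there is an entire function $f$ of disjoint type and order $\rho$, with exactly two critical values and no finite asymptotic values, such that
\[ \mathcal H^h(J_r(f))=\infty\qquad\text{and}\qquad\hypdim(f)=2. \]
Moreover, $J(f)$ has positive area.
\end{thm}

The theorem is optimal in three respects.
\begin{itemize}
\item If $\liminf_{t\to0}h(t)/t^2<\infty$, then $\mathcal H^h$ vanishes on sets of zero area, and hence on $J_r(f)$ for every hyperbolic $f$.
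\item If $S(f)$ is bounded, then $f$ is bounded on a curve to infinity, so
\begin{equation}\label{eq:half}
\liminf_{R\to\infty}R^{-1/2}\log M(R,f)>0.
\end{equation}
\item A transcendental entire function with one singular value is conjugate to an exponential map. If it is hyperbolic, then $\hypdim(f)<2$.
\end{itemize}

\subsection*{Prescribed dimension and minimal growth}
If we prescribe the dimension instead of a gauge, we can control the growth up to a constant factor. We obtain every value permitted by \eqref{eq:radial}.

\begin{thm}[All orders and all dimensions]\label{thm:dim}
Let $1/2\leq\rho<\infty$ and $1<d\leq2$. Then there is an entire function $f$ of disjoint type, with exactly two critical values and no finite asymptotic values, such that $J(f)$ has positive area,
\[ \hypdim(f)=d\qquad\text{and}\qquad\log M(R,f)\asymp R^\rho\quad(R\to\infty). \]
\end{thm}

So full hyperbolic dimension occurs even at the minimal growth allowed by \eqref{eq:half}. One might hope to combine this growth with an arbitrary gauge. That is impossible, whatever the number of singular values.

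\begin{thm}[An obstruction at minimal growth]\label{thm:obstruction}
If $f$ is of disjoint type and $\log M(R,f)=O(\sqrt R)$, then $\mathcal H^h(J_r(f))=0$ for $h(t)=t^2\log\log\log(1/t)$.
\end{thm}

We do not claim that this last gauge is sharp.

\subsection*{Some remarks about the proofs}
We take from \cite[Section 7]{R3} the idea of attaching chambers to a tract and tuning their openings by a topological argument; compare also \cite{B3}. We pass to entire functions by Bishop's quasiconformal folding \cite{B1}. The order is adjusted by the classical device of a logarithmic spiral, which is also combined with folding in \cite{FS}. Our area estimate follows McMullen \cite{Mc}. The use of the Carleman--Tsuji inequality to bound areas comes from Aspenberg and Bergweiler \cite{AB}.

The main new ingredient is the arrangement of the chambers. For Theorem \ref{thm:gauge}, they form long blocks that a set of escaping orbits of positive area must visit. The proportion of these orbits that a block sends back to a fixed square does not depend on how far out the block lies. For Theorem \ref{thm:dim}, we pack very many chambers into squares too small to affect the growth.

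\subsection*{Structure of the article}
Section \ref{sec:tools} collects background. Sections \ref{sec:trees} and \ref{sec:entire} construct a family of functions with two singular values. Theorems \ref{thm:gauge} and \ref{thm:dim} are proved in Sections \ref{sec:gauge} and \ref{sec:dim}, by choosing members of this family. Section \ref{sec:obstruction} proves Theorem \ref{thm:obstruction} and is independent of the others.

\subsection*{Basic notation}
We write $\HH$ for the right half plane and $\D_R(z)$ for the open disk of radius $R$ about $z$, with $\D_R=\D_R(0)$. The area of a set $Y$ is $|Y|$; for a segment, the same symbol denotes length. The letters $c,C$ stand for positive constants that may change from line to line. In Sections \ref{sec:trees}--\ref{sec:dim}, \emph{all constants depend only on $\rho$} unless we say otherwise. This includes the constants implicit in $\asymp$ and $O(\cdot)$.

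\section{Quasiconformal folding and distortion}\label{sec:tools}

Let $T\subset\C$ be an unbounded, locally finite tree with connected complement. Let $\tau:\C\setminus T\to\HH$ be a conformal isomorphism with $\tau(\infty)=\infty$. Each edge has two sides. The \emph{$\tau$-length} of a side is the length of its image in $i\R$, which equals the flux of $\re\tau$ through that side. The tree has \emph{bounded geometry} if
\begin{itemize}
\item its edges are $C^2$ with uniform bounds;
\item adjacent edges have comparable lengths and meet at angles bounded from below;
\item $\diam(e)/\dist(e,e')$ is bounded for non-adjacent edges $e,e'$.
\end{itemize}
Put $T(r):=\bigcup_e\{z:\dist(z,e)<r\diam e\}$. The following is \cite[Theorem 1.1]{B1}, together with the description of the function given by its proof; see also \cite[Theorem 3.1]{B2}.

\begin{thm}[Folding]\label{thm:fold}
Suppose that $T$ has bounded geometry and that all sides have $\tau$-length at least $\pi$. Then there are $r$ and $K$, depending only on the bounded geometry constants, and
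\begin{itemize}
\item a tree $T'$ with $T\subset T'\subset T(r)$,
\item a $K$-quasiconformal map $\phi:\C\to\C$ that is conformal off $T(r)$,
\item a transcendental entire function $F$ with critical values $\pm1$ and no finite asymptotic values,
\end{itemize}
with the following property. On $U:=\C\setminus\phi(T')$ we have $F=\cosh\tilde\tau$, where $\tilde\tau:U\to\HH$ is a conformal isomorphism and $\tilde\tau\circ\phi=\tau$ off $T(r)$. Also $F(\phi(T'))=[-1,1]$.
\end{thm}

Every $K$-quasiconformal map $\phi:\C\to\C$ is quasisymmetric, with distortion function $C_K\max(t^K,t^{1/K})$. By Astala's theorem, $|\phi(Y)|/|\phi(D)|\leq C_K(|Y|/|D|)^{1/K}$ for measurable subsets $Y$ of a disk $D$. See \cite{AIM} for both facts. We also need the following classical estimate.

\begin{lem}[Dilatation on a thin set]\label{lem:modulus}
Let $\phi:\C\to\C$ be $K$-quasiconformal, and conformal off $Y$. Let $0<|z_1-z_0|<|z_2-z_0|$, and let $\mathcal A$ be the annulus about $z_0$ with these two radii. Then
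\[ \left|\log\left|\frac{\phi(z_2)-\phi(z_0)}{\phi(z_1)-\phi(z_0)}\right|-\log\left|\frac{z_2-z_0}{z_1-z_0}\right|\right|\leq C_K\left(1+\int_{Y\cap\mathcal A}\frac{dx\,dy}{|z-z_0|^2}\right). \]
\end{lem}
\begin{proof}
Let $I$ be the integral. Let $m$ and $m'$ be the moduli of $\mathcal A$ and $\phi(\mathcal A)$, normalized so that $m$ is the second logarithm. The length-area inequality, applied to circles and to radii, gives $\max(m/m',m'/m)\leq1+(K-1)I/(2\pi m)$. Hence $|m-m'|\leq KI$. By quasisymmetry, $m'$ differs from the first logarithm by at most $C_K$.
\end{proof}

Finally, let $v$ be positive and harmonic in the upper half of $\D_1$. Then
\begin{equation}\label{eq:H}
c\,v(i/2)\im\xi\leq v(\xi)\leq C\,v(i/2)\im\xi\qquad(|\xi|\leq3/4),
\end{equation}
where for the upper bound we assume that $v$ vanishes on the diameter.

\section{Trees with chambers}\label{sec:trees}

Fix $\rho\geq1/2$. Choose $a\in\C$ with $\re a=1/\rho$ and $|a-1|=1$, and put
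\[ E(\xi):=e^{a\xi},\qquad\Sigma:=\{0<\im\xi<\pi\}. \]
The period $2\pi i/a$ of $E$ has imaginary part $\pi$. So $E$ maps $\Sigma$ conformally onto the complement of the spiral (or ray) $E(\R)\cup\{0\}$. On $\overline\Sigma$ we have $\log|E(\xi)|=\re\xi/\rho+O(1)$.

The construction involves three large constants, which depend only on $\rho$ and are chosen in the order $k_0$, $A$, $P_0$.

\begin{standing}[Data]\label{ass:data}
We are given a set $\K$ of integers $k\geq k_0$. For each $k\in\K$ we are given a \emph{size} $s_k$, an integer \emph{depth} $n_k$ and a \emph{level} $P_k$, with
\[ 1/k\leq s_k\leq1/10,\qquad0\leq n_k\leq k^{1/3},\qquad P_0\leq P_k\leq k^2. \]
We set $s_k:=0$ for $k\notin\K$, assume that $s_k\to0$, and write $\Lambda(x):=\sum_{k\leq x}s_k$.
\end{standing}

It will be essential that our constants do not depend on these data.

\subsection*{Description of the tree}
The unit square $[0,1]^2$ has \emph{base} $[0,1]$, \emph{marked point} $1/2+3i/2$ and \emph{collar} $((-1,2)\times(0,2))\setminus[0,1]^2$. We transfer these notions by similarity to any square with a distinguished base.

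Let $n\geq1$ and $q:=1/(4n)$. To \emph{$n$-refine} the unit square is to draw the \emph{teeth} $\{4jq\}\times[0,1]$, for $0\leq j<n$, and to select the subsquares
\[ [4jq,(4j+1)q]\times[(4l+2)q,(4l+3)q]\qquad(0\leq j,l<n). \]
The base of a subsquare is its left side, which lies on a tooth. Its collar lies in $(0,1)^2$ and avoids all teeth and subsquares.

For $k\in\K$, start with $B_k:=k+s_k[0,1]^2$ and put $n=n_k$. We $n$-refine $B_k$, then each selected subsquare, and so on, for $n$ generations. The closed squares of the last generation are called \emph{chambers}. If $n=0$, the only chamber is $B_k$. The chambers in $B_k$ have side length $\delta_k:=s_k(4n)^{-n}$ (with $0^0=1$) and total area $s_k^216^{-n}$. For large $k_0$,
\begin{equation}\label{eq:delta}
\log(1/\delta_k)\leq k^{2/3}.
\end{equation}

Let $o_B$ be the center of a chamber $B$, and $g_B$ the midpoint of the side opposite its base. Given $\eps_B\in[0,1/4]$, the \emph{gate} of $B$ is the open segment of that side with center $g_B$ and length $2\eps_B\delta_k$. Let $\Gamma$ be the union of $[0,\infty)$, all teeth, and the boundaries of all chambers with their gates removed. Then $\Gamma$ avoids all collars, and it is a tree if all $\eps_B$ are positive.

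Put $T:=E(\Gamma)\subset\{|z|\geq1\}$. The unbounded component $\Omega$ of $\C\setminus T$ is simply connected, contains $0$, and has one prime end at infinity. For $A\geq1$, let $\tau:\Omega\to\HH$ be the conformal isomorphism with $\tau(0)=A$ and $\tau(\infty)=\infty$. Extend $u:=\re\tau$ by zero to a continuous subharmonic function on $\C$. Set
\[ v:=u\circ E,\qquad V(x):=v(x+i\pi/2),\qquad\beta(\xi):=\min\bigl(1,\dist(\xi,\Gamma\cup\partial\Sigma)\bigr). \]

\begin{lem}[Size of $v$]\label{lem:v}
For large $k_0$, the following hold with constants independent of $A$ and of the gates.
\begin{enumerate}[(a)]
\item If $x\geq0$, $\xi\in\overline\Sigma$ and $\re\xi\leq x+1$, then $v(\xi)\leq CV(x)$.
\item If $x'\geq x\geq0$, then $V(x')\geq ce^{x'-x}V(x)$ and $cAe^x\leq V(x)\leq CAe^{x+C\Lambda(x)}$.
\item If $\xi\in\Sigma$ lies in no chamber and $x:=\re\xi\geq k_0-1$, then $v(\xi)\geq A\beta(\xi)^Ce^{x/2}$.
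\end{enumerate}
\end{lem}
\begin{proof}
Harnack's inequality gives $|V'|\leq CV$ and $V(0)\asymp A$. Fix a constant $x_1>0$ such that $E$ maps $\partial\Sigma\cap\{\re\xi\geq x_1-1\}$ into $T$. We take $k_0>x_1+1$.

(a) Let $x\geq x_1$ belong to $\Z+1/2$. Then $v$ is harmonic in $\Sigma\cap\{|\re\xi-x|<1/4\}$ and vanishes on the horizontal sides of this rectangle. By \eqref{eq:H} and Harnack's inequality, $v\leq CV(x)$ on $x+i[0,\pi]$. The maximum principle for $u$ extends this bound to $\overline\Sigma\cap\{\re\xi\leq x\}$. Since $|V'|\leq CV$, (a) follows. In particular $V\geq cA$ on $[0,\infty)$.

(b) Put $m(x):=\int_0^\pi v(x+iy)\sin y\,dy$. Then $m\asymp V$ by (a). Green's formula shows that $m''-m=\nu$ on $(x_1-1,\infty)$ as distributions, where $\nu\geq0$ is the projection to $\R$ of the measure $\sin y\,\Delta v|_\Sigma$. This measure is carried by the intervals $[k,k+s_k]$. Extend $v|_\Sigma$ by zero to the lower half plane. The Riesz mass of this subharmonic function on $B_k$ is at most $C$ times its supremum on $\D_{1/2}(k)$. Hence
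\[ \nu([k,k+s_k])\leq Cs_km(k). \]

We have $m''\geq m$, so $m$ is convex. If its right derivative at some $x>x_1$ is negative, then $CA\geq m(x_1)\geq m(x)\cosh(x-x_1)\geq cA\cosh(x-x_1)$. So $m'(x)\geq0$ for $x\geq C$, and for such $x$ we get $m(x')\geq m(x)\cosh(x'-x)$. This gives both lower bounds. For the upper bound, write
\[ m(x)=m(x_1)\cosh(x-x_1)+m'(x_1)\sinh(x-x_1)+\int_{x_1}^x\sinh(x-t)\,d\nu(t). \]
By convexity $m'(x_1)\leq m(x_1+1)\leq CA$. For integers $j\geq x_1$, we therefore have $e^{-j}m(j)\leq CA+C\sum_{k<j}s_ke^{-k}m(k)$. Now apply the discrete Gronwall inequality.

(c) Call $\int|d\xi|/\beta(\xi)$ the \emph{cost} of a path. By Harnack's inequality, $\log v$ changes along a path by at most twice its cost. In view of (b), it suffices to join $\xi\notin\Gamma$ to $x+i\pi/2$ at cost at most $C\log(1/\beta(\xi))+Cx^{2/3}$.

If $\xi$ lies in no $B_k$, there is a path of bounded length on which $\beta\geq c(\beta(\xi)+s)$ at arc length $s$. Its cost is at most $C\log(1/\beta(\xi))+C$.

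Otherwise, take the smallest square of the construction that contains $\xi$. It is not a chamber. Normalize it to be the unit square, and cut it into cells of side $q$. Then $\xi$ belongs to a cell that is not a selected subsquare, and the interior of this cell avoids $\Gamma$. The segment from $\xi$ to the center of the cell costs at most $C\log(1/\beta(\xi))+C$. From the center, move horizontally to the line $\re\xi=(4j+3/2)q$ in the same corridor $4jq<\re\xi<(4j+4)q$. Then move up to height $3/2$, and horizontally to the marked point. This path has length at most $4$ and stays at distance at least $q/2$ from $\Gamma$, so it costs at most $Cn_k$.

The marked point is the center of an unselected cell of the parent square, so we can repeat. At total cost $Cn_k^2\leq Ck^{2/3}$ we reach the marked point of $B_k$. There $\beta\geq1/(2k)$, and the first case applies.
\end{proof}

\subsection*{Parameter selection}
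\begin{lem}[Choice of gates]\label{lem:gates}
There are $\eps_B\in(0,1/4)$ such that $v(o_B)=P_k$ for all $k\in\K$ and all chambers $B\subset B_k$.
\end{lem}
\begin{proof}
We first show that $u$ depends continuously on $\eps=(\eps_B)$, in the product topology. By Lemma \ref{lem:v}, these functions are locally uniformly bounded. Beurling's estimate then gives $u(z)\leq C_R\dist(z,T)^{1/2}$ on $\D_R$, so they are equicontinuous.

Suppose $\eps^{(j)}\to\eps$. Any limit of the corresponding functions is nonnegative and equals $A$ at $0$. It vanishes on the set $T$ belonging to $\eps$, and is harmonic elsewhere. So it vanishes on the bounded components of $\C\setminus T$. On $\Omega$ it equals $\re\tau$, because a positive harmonic function on $\HH$ that vanishes on $i\R$ is a multiple of the real part. This proves continuity.

If $\eps_B=0$, then $v(o_B)=0<P_k$. If $\eps_B=1/4$, then $v(o_B)$ is comparable to the value of $v$ at the marked point of $B$. In that case Lemma \ref{lem:v}(c) and \eqref{eq:delta} give $v(o_B)\geq c\delta_k^Ce^{k/2}>k^2\geq P_k$, for large $k_0$.

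Consider the map that replaces each $\eps_B$ by the point of $[0,1/4]$ nearest to $\eps_B+P_k-v(o_B)$. It has a fixed point by the Schauder--Tychonoff theorem. By the preceding paragraph, no coordinate of the fixed point is $0$ or $1/4$. Hence $v(o_B)=P_k$ for all $B$.
\end{proof}

We fix such gates from now on.

\section{From trees to entire functions}\label{sec:entire}

\begin{lem}[Choice of edges]\label{lem:edges}
If $A$ is a sufficiently large constant and $P_0\geq A$, then $T$ can be divided into edges so that Theorem \ref{thm:fold} applies, with $r$ and $K$ independent of the data. Furthermore, $T(r)\subset E(N)$ for a set $N\subset\{\re\xi>-1\}$ such that
\begin{enumerate}[(a)]
\item $E(N)$ avoids $\D_{1/2}$ and all the sets $E(\D_{\delta_k/4}(o_B))$;
\item if $x+iy\in N$, $k\in\Z$ and $|x-k|\leq1/2$, then $|y|\leq2s_k+e^{-x}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\geq0$ and $\xi\in\Gamma$, define
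\begin{align*}
\ell_0(x)&:=\max\Bigl(e^{-x}/10,\ \max_{k\in\K}\bigl(\delta_k-(|x-k|-1/4)_+\bigr)\Bigr),\\
\ell(\xi)&:=\min\Bigl(\ell_0(\re\xi),\ \min_B|\xi-g_B|\Bigr).
\end{align*}
Then $\ell$ is $1$-Lipschitz and $0<\ell\leq1/10$. We have $\ell=\ell_0$ on $[0,\infty)$, and $\ell_0(x)=\delta_k$ when $k\in\K$ and $|x-k|\leq1/4$.

The endpoints, corners and branch points of $\Gamma$ cut it into segments. Within $B_k$, these run along the grid lines of $k+\delta_k(\Z+i\Z)$, have length at least $\delta_k/4$, and end at grid points or at gates. In particular, $\int|d\xi|/\ell\geq1/5$ on every segment. For small $\kappa>0$, divide each segment into edges $e$ with $\kappa\leq\int_e|d\xi|/\ell\leq2\kappa$. Then $\kappa\ell/2\leq|e|\leq3\kappa\ell$ at each point of $e$.

For $\xi\in\Gamma$, the disk $\D_{\ell(\xi)/8}(\xi)$ contains no $g_B$, so it does not reach across a gate. It therefore meets either a single segment, or only segments with a common endpoint, at which the angles are multiples of $\pi/2$. It follows that $\Gamma$ has bounded geometry, with absolute constants independent of $\kappa$. The same holds for $T$, because $E$ is univalent with bounded distortion on unit disks and the period translates of $\Gamma$ are at least $3$ apart. This determines $r$ and $K$. We now fix $\kappa$ so small that $T(r)\subset E(N)$, where
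\[ N:=\bigcup_{\xi\in\Gamma}\D_{\ell(\xi)/10}(\xi). \]
Properties (a) and (b) follow from the definition of $\ell$.

It remains to bound the $\tau$-lengths. Fix a side of an edge $e$ of $\Gamma$, and let $\xi_0$ be the midpoint of $e$. The half-disk of radius $|e|/4$ about $\xi_0$ on that side avoids $\Gamma$. Let $\xi_e$ be the point on its axis at distance $|e|/8$ from $\xi_0$. By \eqref{eq:H}, the $\tau$-length is at least $c\,v(\xi_e)$. So it suffices to show that $v(\xi_e)\geq cA$, with $c$ independent of $A$.

Suppose first that $e\subset\R$, and that either the side is the lower one or $\dist(\xi_0,\K)>1/4$. Then the half-disk of radius $1/10$ also avoids $\Gamma$. Harnack's inequality, \eqref{eq:H} and Lemma \ref{lem:v}(b) give $v(\xi_e)\geq cAe^{\xi_0}|e|\geq cA$. (For the lower side, we use the periodicity of $v$.)

In the remaining cases, $\xi_e\in\Sigma$ and $|\re\xi_0-k|\leq1/4$ for some $k\in\K$. Let $t=|\xi_e-g_B|$ be the distance to the nearest gate midpoint. If $t>\delta_k/6$, then $\beta(\xi_e)\geq c\delta_k$. When $\xi_e$ lies in a chamber, Harnack's inequality gives $v(\xi_e)\geq cP_k\geq cA$. When it does not, Lemma \ref{lem:v}(c) and \eqref{eq:delta} give $v(\xi_e)\geq cA$.

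Finally let $t\leq\delta_k/6$. Then $e$ lies on the side of $B$ that contains the gate, $t\geq\eps_B\delta_k$, and $|e|\geq ct$. The half-disk of radius $3t$ about $g_B$ that contains $\xi_e$ lies in $B$ or in its collar. Hence $v$ is harmonic there, and $v=0$ on the part of the diameter where $|\xi-g_B|\geq t$. The concentric semicircle of radius $2t$ cuts off a bounded part of $\Sigma\setminus\Gamma$ containing $o_B$. By the maximum principle, $v\geq P_k$ somewhere on this semicircle. Now \eqref{eq:H} and Harnack's inequality give $v(\xi_e)\geq cP_k\geq cA$.
\end{proof}

Fix $A$, and let $F$ and $\phi$ be given by Theorem \ref{thm:fold}. After an affine change of variable, $\phi(0)=0$ and $\min_{|z|=1/2}|\phi(z)|=2$. Since $u\leq3A$ on $\D_{1/2}$, we have $|F|\leq e^{3A}$ on $\D_2$. Put $\lambda_0:=e^{-3A}/2$. For $0<|\lambda|<2\lambda_0$, the function $\lambda F$ is then of disjoint type, with $D=\D_1$. We set
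\[ f:=\lambda_0F. \]

Let $\Phi:\C\to\C$ be a $K$-quasiconformal map with $\exp\circ\,\Phi=\phi\circ E$. We have $\Phi(\xi+2\pi i/a)=\Phi(\xi)+2\pi i$. By quasisymmetry, the images of unit disks under $\Phi$ and $\Phi^{-1}$ therefore have diameter and area comparable to $1$. So, for sets $Y$ of bounded diameter,
\begin{equation}\label{eq:holder}
c(\diam Y)^K\leq\diam\Phi(Y)\leq C(\diam Y)^{1/K},\qquad c|Y|^K\leq|\Phi(Y)|\leq C|Y|^{1/K}.
\end{equation}
For $\xi\in\overline\Sigma$ with $x=\re\xi\geq0$, we also have
\begin{equation}\label{eq:position}
cx-C\leq\re\Phi(\xi)\leq Cx+C,\qquad|\re\Phi(\xi)-x/\rho|\leq C(1+\Lambda(x)).
\end{equation}
The first estimate is quasisymmetry of $\phi$ at $0$. The second follows from Lemma \ref{lem:modulus} with $z_0=0$ and Lemma \ref{lem:edges}(b).

\begin{lem}[Growth]\label{lem:growth}
$F$ has order $\rho$. If $\sum s_k<\infty$, then $\log M(R,F)\asymp R^\rho$, with constants that may depend on the data.
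\end{lem}
\begin{proof}
In this proof all constants may depend on the data. Note that $\Lambda(x)=o(x)$. At the points $z_x:=\exp\Phi(x+i\pi/2)$ we have $\log|F|=V(x)+O(1)$. So the lower bounds follow from Lemma \ref{lem:v}(b) and \eqref{eq:position}.

For the upper bounds, take $\rho'=\rho$ if $\sum s_k<\infty$, and any $\rho'>\rho$ otherwise. Put $Y:=\phi(T(r))$ and $\tilde u:=\re\tilde\tau$. We have $\log|F|\leq\tilde u$ on $U$ and $|F|\leq1$ off $U$. Lemma \ref{lem:v} and \eqref{eq:position} give
\begin{equation}\label{eq:offY}
\tilde u(z)\leq C|z|^{\rho'}\qquad(z\notin Y,\ |z|\geq1).
\end{equation}
We must extend this to large $z\in Y\cap U$. By Lemma \ref{lem:edges}(b) and \eqref{eq:holder}, $\dist(z,\partial U)=o(|z|)$ as $z\to\infty$ in $Y\cap U$. So the density of the hyperbolic metric of $U$ is at least $\rho'/|z|$ at all large points of $Y\cap U$.

Fix such a point $z$, and consider the geodesic ray $\gamma(t):=\tilde\tau^{-1}(\tilde\tau(z)+t)$. We claim that it leaves $Y$. On the central line of $\Sigma$ we have $|(\tau\circ E)'|\leq CV$. So Lemma \ref{lem:v}(b) gives
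\[ |\tilde\tau(z_x)|\leq C+C\int_0^xV\leq CV(x)=C\re\tilde\tau(z_x). \]
Hence, for large $t$, the point $\gamma(t)$ is at bounded hyperbolic distance from some $z_x$, where $x\to\infty$ with $t$. Since $\dist(z_x,\partial U)\asymp|z_x|$, Koebe's theorem yields $\dist(\gamma(t),\partial U)\geq c|z_x|\geq c|\gamma(t)|$. In particular $\gamma(t)\to\infty$, and the claim follows.

Let $z'$ be the first point of $\gamma$ outside $Y$. The hyperbolic length of the arc from $z$ to $z'$ equals $\log(\tilde u(z')/\tilde u(z))$, and is at least $\rho'\max(0,\log|z'/z|)$. Applying \eqref{eq:offY} at $z'$, we obtain $\tilde u(z)\leq C|z|^{\rho'}$.
\end{proof}

\subsection*{Logarithmic coordinates}
Let $\V:=\{\zeta:|f(e^\zeta)|>1\}\subset\HH$, and let $G:\V\to\HH$ be a logarithmic transform of $f$; see \cite{EL}. Thus $\exp\circ\,G=f\circ\exp$. Each component of $\V$ is mapped conformally onto $\HH$ by $G$, and is disjoint from its translates by nonzero multiples of $2\pi i$.

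A \emph{branch} will mean an inverse branch of $G$, pre- and postcomposed with translations from $2\pi i\Z$. A \emph{pull-back} is a composition $\chi$ of $n\geq1$ branches. It is univalent on $\HH$ and satisfies $f^n\circ\exp\circ\,\chi=\exp$. Its image contains no disk of radius greater than $\pi$, so Koebe's theorem gives
\begin{equation}\label{eq:contract}
|\chi'(w)|\leq4\pi/\re w.
\end{equation}

\begin{lem}[Branches into chambers]\label{lem:chamber}
If $P_0$ is large enough, then for each chamber $B\subset B_k$ there is a branch $\psi_B$ that maps $\D_{cP_k}(P_k)$ into $\Phi(B)$ and satisfies $|\psi_B'|\geq c\diam\Phi(B)/P_k$ on this disk.
\end{lem}
\begin{proof}
On $\D_{\delta_k/4}(o_B)$ we have $v\geq P_k/3$. By Lemma \ref{lem:edges}(a), $\Phi$ maps this disk into $\V$, and $\re G(\Phi(o_B))=P_k+O(1)$. So some branch $\psi_B$ sends a point $w_B=P_k+O(1)$ to $\Phi(o_B)$. On the other hand, $\Phi(\Gamma)$ avoids $\V$. By quasisymmetry, the distances from $\Phi(o_B)$ to $\partial\V$ and to $\partial\Phi(B)$ are both comparable to $\diam\Phi(B)$. Koebe's theorems give $|\psi_B'(w_B)|\asymp\diam\Phi(B)/P_k$, and then the lemma.
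\end{proof}

\section{Functions with large non-escaping sets}\label{sec:gauge}

\subsection*{An escaping set of positive area}
Fix a constant $L\in2\pi\Z$ with $L\geq20\pi$ such that $\diam\Phi(k+[0,1]^2)\leq L/10$ for all $k$. A \emph{grid square} is a set $Q=L\cdot(j+il+(0,1)^2)$, with integers $j\geq1$ and $l$; we write $x(Q):=jL$. Pull-backs have uniformly bounded distortion on grid squares.

Given $b>1$, a \emph{child} of $Q$ is a set $\psi(Q')$ with closure in $Q$, where $\psi$ is an inverse branch of $G$ and $Q'$ is a grid square with
\[ e^{x(Q)/b}\leq x(Q')\leq e^{bx(Q)}. \]
Distinct children are disjoint. Put
\[ \sigma(x):=\max\{s_k:x/b\leq k\leq bx\},\qquad\eta(x):=e^{-x/b}+\sigma(x)^{1/K}. \]

\begin{lem}[Children]\label{lem:children}
There is a constant $b$ such that the following hold when $x=x(Q)\geq C$.
\begin{enumerate}[(a)]
\item The children of $Q$ cover $Q$ up to a set of area at most $C\eta(x)$.
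\item For some integer $k\in[x/b,bx]$, the square $Q$ contains a $2\pi i\Z$-translate of $\Phi(k+[0,1]^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:position}, $\Phi^{-1}(Q)$ is covered by boundedly many period translates of a rectangle $\overline\Sigma\cap\{|\re\xi-y|\leq C\}$, where $y\asymp x$. Discard the points of this rectangle within distance $2\sigma(x)+e^{-c_1y}$ of $\partial\Sigma$, where $c_1$ is a small constant. By \eqref{eq:holder}, this removes area at most $C\eta(x)$ from $Q$, if $b$ is large.

Each remaining point $\xi$ lies in no chamber, has $\beta(\xi)\geq e^{-c_1y}$, and satisfies $E(\xi)\notin T(r)$ by Lemma \ref{lem:edges}(b). By Lemma \ref{lem:v}, $e^{y/4}\leq v(\xi)\leq e^{Cy}$. A corresponding point $\zeta\in Q$ has $\re G(\zeta)=v(\xi)+O(1)$. Apart from a null set, $\zeta$ thus lies in a set $\psi(Q')$ with $x(Q')$ in the required range. By \eqref{eq:contract}, this set is a child unless $\dist(\zeta,\partial Q)\leq Ce^{-x/b}$. This proves (a).

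The numbers $\re\Phi(k)$, $k\geq0$, start at $O(1)$ and tend to infinity in steps of size at most $L/10$. One of them is within $L/10$ of $x+L/2$, and then $k\asymp x$. This gives (b).
\end{proof}

Fix a grid square $Q_0$ with $x_0:=x(Q_0)$ large. A \emph{descendant} of generation $i$ is a set $\psi_1\circ\dots\circ\psi_i(Q_i)$, where each $\psi_j(Q_j)$ is a child of $Q_{j-1}$. Call a sequence $(x_i)_{i\geq0}$ starting at $x_0$ \emph{admissible} if $e^{x_i/b}\leq x_{i+1}\leq e^{bx_i}$ for all $i$. Such a sequence satisfies $x_i\geq2^ix_0$.

\begin{cor}[Positive area]\label{cor:area}
There is a constant $c_2>0$ with the following property. Suppose that $\sum_i\eta(x_i)\leq c_2$ for every admissible sequence. Then the set $Z$ of points that lie in descendants of all generations has area at least $|Q_0|/2$. In particular, $J(f)$ has positive area.
\end{cor}
\begin{proof}
By bounded distortion, a descendant $\chi(Q_i)$ loses a proportion at most $C\eta(x(Q_i))$ of its area in the next generation. Summing over all descendants,
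\[ |Q_0\setminus Z|\leq C\int_{Q_0}\ \sum_{\chi(Q_i)\ni\zeta}\eta(x(Q_i))\leq Cc_2|Q_0|, \]
where we integrate with respect to area in $\zeta$. Orbits starting in $\exp Z$ never enter $\D_1$, so $\exp Z\subset J(f)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:gauge}}
Replacing $h$ by a smaller gauge, we may assume that $h(t)\leq t^2\log(1/t)$. Then $\mathcal H^h(J_r(f))=\infty$ implies $\hypdim(f)=2$, by \eqref{eq:radial}.

We first choose the data. Let $P\geq P_0$ be a large multiple of $L$, and put $Q_0:=P+(0,L)^2$. Choose $\sigma_j\in(0,1/10]$, for $j\geq1$, with $\sum_j\sigma_j^{1/K}\leq c_2/4$. Set
\[ D_j:=\prod_{i=1}^j\frac{C_1P^2}{\sigma_i^{2K}}, \]
where $C_1$ is a constant, independent of the data, that is determined below. Next choose $P<X_1<X_2<\cdots$, and put
\[ I_j:=[X_j/b,\,be^{bX_j}],\qquad t_j:=8\pi L/X_j. \]
We take the $X_j$ so large that the $I_j$ are disjoint, that $X_j/b\geq\max(k_0,P,1/\sigma_j)$, and that
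\begin{equation}\label{eq:Xj}
h(t)\geq jD_jt^2\qquad(0<t\leq t_j).
\end{equation}
This is possible because $D_j$ does not involve the $X_i$. Let $\K:=\Z\cap\bigcup I_j$. For $k\in I_j$, set $s_k:=\sigma_j$, $n_k:=0$ and $P_k:=P$. The resulting function $f$ has order $\rho$ by Lemma \ref{lem:growth}.

Let $(x_i)$ be admissible. If $[x_i/b,bx_i]$ meets $I_j$, then $X_j/b^2\leq x_i\leq b^2e^{bX_j}$. For large $X_1$, this happens for at most two indices $i$ for each $j$. Hence
\[ \sum_i\eta(x_i)\leq\sum_ie^{-2^iP/b}+2\sum_j\sigma_j^{1/K}\leq c_2 \]
if $P$ is large. So Corollary \ref{cor:area} applies, and $J(f)$ has positive area.

For each $j$, consider the descendants $W=\chi_W(Q_i)$ for which $i$ is the first index with $x(Q_i)\geq X_j$. They are disjoint and cover $Z$. Let $\mathcal W_j$ be a finite family of them with total area at least $|Q_0|/4$.

For $W\in\mathcal W_j$ we have $X_j\leq x(Q_i)\leq e^{bX_j}$. By Lemma \ref{lem:children}(b), $Q_i$ contains a translate of $\Phi(B_k)$ for some $k\in I_j$, and $B_k$ is a chamber. By Lemma \ref{lem:chamber} and \eqref{eq:holder}, there is a branch $\psi_W$ with
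\begin{equation}\label{eq:return}
\psi_W(\overline{Q_0})\subset Q_i\qquad\text{and}\qquad|\psi_W'|\geq c\sigma_j^K/P\quad\text{on }Q_0.
\end{equation}

We now define a Cantor set and a probability measure $\mu$ on it. The only \emph{piece} of rank $0$ is $Q_0$. A piece $\chi(Q_0)$ of rank $j-1$ contains the \emph{hulls} $\chi(W)$ of rank $j$, for $W\in\mathcal W_j$. Each hull compactly contains one piece of rank $j$, namely $\chi\circ\chi_W\circ\psi_W(Q_0)$. We divide the mass of $\chi(Q_0)$ among these pieces in proportion to the areas of their hulls.

Let $X$ be the set of points that lie in pieces of every rank. It is compact and carries $\mu$. Every orbit starting in $\exp X$ returns to $\exp Q_0$ infinitely often, so $\exp X\subset J_r(f)$.

By bounded distortion, the hulls in a piece fill a definite proportion of it. By \eqref{eq:return}, a piece of rank $j$ fills a proportion at least $c\sigma_j^{2K}/P^2$ of its hull. So, for a suitable constant $C_1$, induction shows that each piece of rank $j$ has mass at most $D_j$ times its area. Each hull of rank $j+1$ then has mass at most $CD_j$ times its area.

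The hulls of rank $j+1$ are disjoint, cover $X$, and have diameter at most $t_{j+1}$ by \eqref{eq:contract}. If $t\geq t_{j+1}$, those that meet $\D_t(\zeta)$ lie in $\D_{2t}(\zeta)$. With \eqref{eq:Xj}, we obtain
\[ \mu(\D_t(\zeta))\leq CD_jt^2\leq Ch(t)/j\qquad(t_{j+1}\leq t\leq t_j). \]
The preimage in $Q_0$, under $\exp$, of a set of small diameter $t$ is covered by boundedly many disks of radius $t$. The mass distribution principle now gives $\mathcal H^h(\exp X)\geq cj$ for all large $j$. \qed

\section{Functions with prescribed hyperbolic dimension}\label{sec:dim}

We turn to Theorem \ref{thm:dim}. Let $\K$ be any nonempty set of sufficiently large cubes. For $k=n^3\in\K$, put
\[ s_k:=1/k,\qquad n_k:=n,\qquad P_k:=k/\rho. \]
Then $\sum s_k\leq2$, so $\log M(R,F)\asymp R^\rho$ by Lemma \ref{lem:growth}. Since $\sigma(x)\leq b/x$, Corollary \ref{cor:area} applies when $x_0$ is large. So $J(f)$ has positive area.

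\begin{lem}[One deep square suffices]\label{lem:lower}
For each $t\in(1,2)$ there is $n(t)$, independent of $\K$, such that $\hypdim(f)\geq t$ whenever $n^3\in\K$ for some $n\geq n(t)$.
\end{lem}
\begin{proof}
Let $k=n^3$. By \eqref{eq:position}, a $2\pi i\Z$-translate of $\Phi(B_k)$ lies in the interior of a closed disk $\Delta$ about $P_k$ of constant radius. Postcompose the branches $\psi_B$ of Lemma \ref{lem:chamber}, for $B\subset B_k$, with the same translation. For large $n$, they are contractions that map $\Delta$ onto disjoint subsets of $\Delta$.

By \eqref{eq:holder},
\[ \sum_B(\diam\Phi(B))^2\geq\Bigl|\Phi\Bigl(\bigcup B\Bigr)\Bigr|\geq c(n^{-6}16^{-n})^K,\qquad\max_B\diam\Phi(B)\leq Cn^{-n/K}. \]
Therefore
\[ \sum_B\inf_\Delta|\psi_B'|^t\geq c\,n^{-6}\,(n^{-6}16^{-n})^K\,n^{n(2-t)/K}, \]
and the right-hand side tends to infinity with $n$. Once it exceeds $1$, the limit set of this conformal iterated function system has dimension at least $t$, by Bowen's formula. Its image under $\exp$ is compact, forward invariant and disjoint from $\D_1$. So this image lies in $J_r(f)$.
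\end{proof}

Taking $\K$ infinite proves Theorem \ref{thm:dim} for $d=2$. For the other values we take $\K$ finite and decrease $\lambda$. In the next proof we verify the regularity condition of \cite{BCW}. The conclusion then follows from \cite[Theorem 1.1]{BCW}; we include the short argument.

\begin{lem}[Small parameters]\label{lem:upper}
If $\K$ is finite, then $\hypdim(\lambda F)\to1$ as $\lambda\to0$.
\end{lem}
\begin{proof}
Here constants may depend on $F$. Let $\xi\in\Sigma$, with $x=\re\xi$ large. By Lemma \ref{lem:v}(b) and \eqref{eq:H}, $v(\xi)\asymp e^x\beta(\xi)$. Koebe's theorem gives $|(\tau\circ E)'(\xi)|\asymp e^x$, and integration gives $|\tau(E(\xi))|\leq Ce^x$. By Lemma \ref{lem:edges}(b), it also follows that $u$ is bounded on $T(r)$.

Now let $\re w$ be large, and let $\xi\in\Sigma$ satisfy $\tau(E(\xi))=w$. Then $x$ and $e^x\beta(\xi)$ are large, and $z:=\tilde\tau^{-1}(w)=\exp\Phi(\xi)$. Within $\D_1(\xi)$, the dilatation of $\Phi$ is supported in a horizontal strip of height $Ce^{-x}$, at distance at least $e^{-x}$ from $\xi$. So the integral in Lemma \ref{lem:modulus}, with $z_0=\xi$ and $|z_2-\xi|=1$, is bounded. Letting $z_1\to\xi$, we get $|\Phi'(\xi)|\leq C$. Hence
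\[ \left|\frac{zF'(z)}{F(z)}\right|=|\tanh w|\,\frac{|(\tau\circ E)'(\xi)|}{|\Phi'(\xi)|}\geq c|w|. \]

The left-hand side is the norm of the derivative of $\lambda F$ in the metric $|dz|/|z|$. The preimages under $\lambda F$ of a point outside $\D_1$ correspond to the values $w_0+2\pi ij$, $j\in\Z$, for some $w_0$ with $\re w_0\geq\log(1/|\lambda|)$. Fix $t>1$. For small $\lambda$, the sum of the $(-t)$-th powers of the norms at these preimages is at most $1/2$. For the $n$-th iterate it is then at most $2^{-n}$.

By Koebe's theorem, the points that visit a given small disk centered on $J(\lambda F)$ infinitely often therefore form a set of dimension at most $t$. Countably many such sets cover $J_r(\lambda F)$. Now use \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim} for $d<2$]
By Lemma \ref{lem:lower}, we can choose $\K=\{n^3\}$ with $\hypdim(\lambda_0F)>d$. The maps $\lambda F$, $0<|\lambda|<2\lambda_0$, form a holomorphic family of disjoint-type functions in the Speiser class. Their Julia sets therefore move holomorphically, locally in $\lambda$ and compatibly with the dynamics \cite{EL,R2}. By the $\lambda$-lemma, nearby maps are conjugate on their Julia sets by quasiconformal maps of the plane with dilatation close to $1$.

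It follows that all these Julia sets have positive area, and that $\hypdim(\lambda F)$ is continuous in $\lambda$. By Lemma \ref{lem:upper}, it takes the value $d$ for some $\lambda\in(0,\lambda_0)$.
\end{proof}

\section{Functions of minimal growth}\label{sec:obstruction}

Let $f$ be as in Theorem \ref{thm:obstruction}. Constants may now depend on $f$. After an affine conjugacy, the domain $D$ in the definition of disjoint type contains $\overline{\D_{e^2}}$. So $x(z):=\log|z|\geq2$ on $J(f)$.

We use the metric $|dz|/|z|$, and write $\|Df^n\|$ for the norm of the derivative. In logarithmic coordinates, the inverse branches of $f^n$ are univalent on $\exp^{-1}(\C\setminus\overline D)$, so Koebe's theorem applies to them. On $J(f)$, the norms $\|Df^n\|$ grow at a uniform exponential rate; see \cite{R2}.

\begin{lem}[Preimages of large values]\label{lem:transfer}
For $w\in J(f)$,
\[ \sum_{f(z)=w}\|Df(z)\|^{-2}\leq C\,\frac{\log x(w)}{x(w)}. \]
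\end{lem}
\begin{proof}
Let $X$ be large, and put $p:=\max(\log|f|-X,0)$ and $R_0:=X^3$. By \eqref{eq:half}, $\max_{|z|=R_0}p\geq1$. Since $f$ is bounded on a curve to infinity, $p$ vanishes somewhere on each circle $|z|=s\geq R_0$. Let $\theta(s)$ be the angular measure of $\{p>0\}$ on this circle. The Carleman--Tsuji inequality \cite[Chapter III]{Ts} states that, for large $R$,
\[ \max_{|z|=R}p\geq c\,\max_{|z|=R_0}p\cdot\exp\left(\pi\int_{2R_0}^{R/2}\frac{ds}{s\theta(s)}\right). \]
The left-hand side is at most $C\sqrt R$, and $\pi/\theta-1/2\geq(2\pi-\theta)/(4\pi)$. Hence $\int_{2R_0}^\infty(2\pi-\theta(s))\,ds/s\leq C\log X$. Thus the set $\{|z|>1:\log|f(z)|\leq X\}$ has area at most $C\log X$ in our metric.

If $x(w)$ is large, take $X=2x(w)$. Consider the annulus $\{|w|<|\zeta|<|w|^2\}$, slit along the ray through $w$. Its preimages are disjoint. By Koebe's theorem, the one belonging to $z\in f^{-1}(w)$ has area at least $c\,x(w)\|Df(z)\|^{-2}$. This proves the lemma for large $x(w)$. For bounded $x(w)$, it follows by one more application of Koebe's theorem.
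\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Fix a large number $X$; constants may now also depend on $X$. Let $Z$ be the set of $z\in J(f)$ such that $x(z)\leq X$ and $x(f^n(z))\leq X$ for infinitely many $n$. Countably many such sets cover $J_r(f)$, so it suffices to show that $\mathcal H^h(Z)=0$.

We count the returns of an orbit with the weight
\[ \omega(z):=\min\bigl(1,(X+1-x(z))_+\bigr),\qquad N_n(z):=\sum_{k=1}^n\omega(f^k(z)). \]
Since $X$ is large, the sum in Lemma \ref{lem:transfer} is at most $C_0^{\omega(w)}/(2\sqrt{x(w)})$, for some $C_0>1$. By induction,
\begin{equation}\label{eq:weighted}
\sum_{f^n(z)=w}\|Df^n(z)\|^{-2}\,C_0^{-N_n(z)}\prod_{k=1}^n\sqrt{x(f^k(z))}\leq2^{-n}\qquad(w\in J(f)).
\end{equation}

Choose a finite, sufficiently dense subset $W$ of the compact set $J(f)\cap\{x\leq X+1\}$. Let $\mathcal P$ be the set of pairs $(z,n)$ with $n\geq1$, $f^n(z)\in W$ and $x(z)\leq X+1$. For such a pair write $t=t(z,n):=\|Df^n(z)\|^{-1}$.

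We have $\sum_{\mathcal P}t^2<\infty$. To see this, take a closed disk outside $\overline D$ that is mapped into $D$. Its iterated preimages are pairwise disjoint. Join it to each point of $W$ by a path in $\C\setminus\overline D$, and continue the inverse branches along these paths. To each pair in $\mathcal P$, this assigns a preimage of the disk that lies in a fixed bounded set and has area comparable to $t^2$. Each preimage is used at most $\#W$ times.

Let $\mathcal P_m$ consist of the pairs with $|N_n(z)-m|\leq2$, and put $b_m:=\sum_{\mathcal P_m}t^2$. Then $\sum_mb_m<\infty$. Pairs in $\mathcal P_m$ have $n\geq m-2$, so $\sup_{\mathcal P_m}t\to0$ as $m\to\infty$.

For each $m\geq1$, the disks $\D_{Ct}(z)$ with $(z,n)\in\mathcal P_m$ cover $Z$. Indeed, let $z_0\in Z$, and let $n$ be minimal with $N_n(z_0)\geq m$. Then $\omega(f^n(z_0))>0$, so $f^n(z_0)$ is close to a point of $W$. Pull this point back along the orbit of $z_0$ to a point $z$. If $W$ is dense enough, exponential contraction gives $\sum_{k=0}^n|x(f^k(z))-x(f^k(z_0))|\leq1$. So $(z,n)\in\mathcal P_m$, and $|z-z_0|<Ct$ by Koebe's theorem.

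It remains to estimate these covers. By Cauchy's inequality, $\log\|Df(z)\|\leq Ce^{x(z)}$ on $J(f)$. A sum of numbers that are all at least $2$ does not exceed their product. Using this twice, we see that for large $m$ and $(z,n)\in\mathcal P_m$,
\[ \log\log(1/t)\leq C+\sum_{k=0}^{n-1}x(f^k(z))\leq C\prod_{k=1}^nx(f^k(z)). \]
By \eqref{eq:weighted}, $\sum_{\mathcal P_m}t^2\sqrt{\log\log(1/t)}\leq C^m$. Jensen's inequality, with weights $t^2/b_m$, now gives
\[ \sum_{\mathcal P_m}t^2\log\log\log(1/t)\leq2b_m\log(C^m/b_m). \]
Since $\sum b_m<\infty$, we have $mb_m\to0$ along a subsequence. Along this subsequence the right-hand side tends to zero. As $h(Ct)=O(h(t))$, we conclude that $\mathcal H^h(Z)=0$.
\end{proof}

\begin{thebibliography}{BCW}
\bibitem[AB]{AB} M. Aspenberg and W. Bergweiler, \emph{Entire functions with Julia sets of positive measure}, Math. Ann. 352 (2012).
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
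\bibitem[BKZ]{BKZ} K. Bara\'nski, B. Karpi\'nska and A. Zdunik, \emph{Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic tracts}, Int. Math. Res. Not. (2009).
\bibitem[BCW]{BCW} W. Bergweiler, W. Cui and L. Wang, \emph{On the Hausdorff dimension of the set of non-escaping points in the Julia set}, arXiv:2609.15412.
\bibitem[B1]{B1} C. J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. 214 (2015), 1--60; see also the note \emph{Corrections for quasiconformal folding} on Bishop's web page.
\bibitem[B2]{B2} C. J. Bishop, \emph{Models for the Speiser class}, Proc. London Math. Soc. 114 (2017), 765--797.
\bibitem[B3]{B3} C. J. Bishop, \emph{The order conjecture fails in $\mathcal S$}, J. Anal. Math. 127 (2015).
\bibitem[DR]{DR} A. DeZotti and L. Rempe-Gillen, \emph{Eventual hyperbolic dimension of entire functions and Poincar\'e functions of polynomials}, arXiv:2001.06353.
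\bibitem[EL]{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992).
\bibitem[FS]{FS} Y. Fu and W. Su, \emph{Hausdorff dimension of escaping sets of transcendental entire functions in the Speiser class}, arXiv:2611.11385.
\bibitem[Mc]{Mc} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987).
\bibitem[R1]{R1} L. Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental functions}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[R2]{R2} L. Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. 203 (2009).
\bibitem[R3]{R3} L. Rempe-Gillen, \emph{Hyperbolic entire functions with full hyperbolic dimension and approximation by Eremenko--Lyubich functions}, Proc. London Math. Soc. 108 (2014); arXiv:1106.3439.
\bibitem[RvS]{RvS} L. Rempe and S. van Strien, \emph{Absence of line fields and Ma\~n\'e's theorem for non-recurrent transcendental functions}, Trans. Amer. Math. Soc. 363 (2011).
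\bibitem[Ts]{Ts} M. Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.
\bibitem[UZ1]{UZ1} M. Urba\'nski and A. Zdunik, \emph{The finer geometry and dynamics of the hyperbolic exponential family}, Michigan Math. J. 51 (2003).
\bibitem[UZ2]{UZ2} M. Urba\'nski and A. Zdunik, \emph{Real analyticity of Hausdorff dimension of finer Julia sets of exponential family}, Ergodic Theory Dynam. Systems 24 (2004).
\end{thebibliography}

\end{document}
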